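\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,booktabs,enumerate}
\usepackage[margin=2.6cm]{geometry}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[thm]{Remark}
\newtheorem{exa}[thm]{Example}

\newcommand{\T}{\mathcal{T}}
\newcommand{\x}{\mathbf{x}}
\newcommand{\z}{\mathbf{z}}
\newcommand{\e}{\mathbf{e}}
\newcommand{\mat}[4]{\begin{pmatrix}#1&#2\\#3&#4\end{pmatrix}}
\newcommand{\ul}{\underline}
\DeclareMathOperator{\res}{res}

\title{\bf\Large A short proof of the characterization of graphs with exactly two positive eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
In 2018 Duan, Huang, Huang, Stani\'c and Wang characterized the graphs with exactly two positive eigenvalues and nullity at least two. Their answer includes $175$ exceptional graphs, found by computer. We give a short proof that needs no computer and shows that the exceptional graphs are encoded by the words obtained from $(ab)^7$ through the braid relation $aba=bab$.
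\end{abstract}

\section{Introduction}

Let $G$ be a simple graph of order $n$ with adjacency matrix $A(G)$ and eigenvalues $\lambda_1(G)\ge\cdots\ge\lambda_n(G)$. Its \emph{inertia} records how many of these are positive, negative and zero. The number of positive ones is denoted by $p(G)$, and the number of zero ones, the \emph{nullity}, by $\eta(G)$. Let $\T_n^s$ be the class of graphs of order $n$ with $p(G)=2$ and $\eta(G)=s$.

Smith~\cite{Smith} described the graphs with $p(G)=1$. For $p(G)=2$ the answer came in three stages. The class $\T_n^0$ was treated by Petrovi\'c~\cite{Pet} and Oboudi~\cite{Obo}, the class $\T_n^1$ by Duan, Huang and Huang~\cite{DHH}, and all remaining classes by Duan, Huang, Huang, Stani\'c and Wang~\cite{Main}. The proof in~\cite{Main}, which is the only one we know of, has two parts. A case analysis around a vertex of minimum degree, supported by a list of about twenty forbidden subgraphs, reduces the problem to complements of chain graphs. The order of these is then bounded using results of~\cite{DHH,Obo} and a computer search, and a second search produces $175$ graphs. All of them turn out to have $14$ vertices and nullity $2$.

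In this paper we replace both parts. The reduction follows from one interlacing argument, applied to $3K_1$, $C_4$ and $C_5$. The searches give way to a calculation with $2\times2$ matrices, which explains the order $14$ and the nullity $2$. The explicit list of graphs then comes from a two-term recurrence and a table of $25$ lines. The only results on graph spectra used without proof are interlacing and, for disconnected graphs, Smith's theorem.

The statement requires some notation. We write $G+H$ for a disjoint union and $K_{t_1,\ldots,t_h}$, $h\ge2$, for a complete multipartite graph. Given a word $w=w_1\cdots w_n$ in the letters $a,b$, let $\Gamma(w)$ be the graph on $\{1,\ldots,n\}$ in which
\[
i<j\ \text{ are \emph{non-adjacent} if and only if }\ w_i=a\ \text{ and }\ w_j=b .
\]
For a sequence $c=(c_0,\ldots,c_{2r})$ of positive integers, put
\[
w_c=b^{c_0-1}a^{c_1}b^{c_2}\cdots a^{c_{2r-1}}b^{c_{2r}} .
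\]
A graph is \emph{exceptional} if it is isomorphic to $\Gamma(w_c)$, where $c$ or its reverse is a cyclic shift of a sequence in Table~\ref{tab:seq}. Congruent vertices are defined in Section~\ref{sec:prel}.

\begin{thm}[{\cite[Theorem 1.1]{Main}}]\label{thm:main}
Let $G$ have order $n\ge6$, and let $2\le s\le n-3$.
\begin{enumerate}[(a)]
\item A disconnected $G$ lies in $\T_n^s$ if and only if either $G\cong H+lK_1$ with $1\le l\le s$ and $H$ a connected graph of $\T_{n-l}^{s-l}$, or $G\cong K_{t_1,\ldots,t_h}+K_{r_1,\ldots,r_q}+mK_1$ with $m\ge0$ and $\sum_i(t_i-1)+\sum_j(r_j-1)=s-m$.
\item A connected $G$ lies in $\T_n^s$ if and only if either $G$ arises from a graph of $\T_{n-1}^{s-1}$ by adding a congruent vertex of type I, II or III, or $s=2$ and $G$ is exceptional.
\end{enumerate}
There are exactly $175$ exceptional graphs, namely those of \cite[Table~3]{Main}, and none of them has a congruent vertex.
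\end{thm}

Section~\ref{sec:prel} contains the remaining definitions and two basic lemmas. In Section~\ref{sec:words} we study the inertia of $\Gamma(w)$. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof}, and Section~\ref{sec:con} gives a summary and an example.

\section{Preliminaries}\label{sec:prel}

By interlacing, $\lambda_i(H)\le\lambda_i(G)$ for every induced subgraph $H$ of $G$ and every $i\le|V(H)|$. Smith's result reads as follows.

\begin{thm}[\cite{Smith}]\label{thm:smith}
A connected graph $G$ has $p(G)=1$ precisely when it is complete multipartite.
\end{thm}

We write $N(v)$ for the neighbourhood of a vertex $v$ and $\e_v$ for the corresponding standard basis vector. Following~\cite{DHH}, a vertex $u$ is \emph{congruent} of type I, II or III if the respective condition below holds, all the named vertices being distinct.
\begin{enumerate}[(I)]
\item $N(u)=N(v)$ for some vertex $v$ (necessarily non-adjacent to $u$).
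\item $N(u)$ is the disjoint union of $N(v)$ and $N(v')$ for some non-adjacent $v,v'$.
\item There is an induced quadrangle $uvxy$ outside of which $u,v$ have the same neighbours and $x,y$ have the same neighbours.
\end{enumerate}
The first lemma is from~\cite{DHH}; we include its proof.

\begin{lem}\label{lem:cong}
If $u$ is a congruent vertex of $G$, then $p(G)=p(G-u)$ and $\eta(G)=\eta(G-u)+1$.
\end{lem}
\begin{proof}
Depending on the type, $\e_u-\e_v$, $\e_u-\e_v-\e_{v'}$ or $\e_u-\e_v-\e_x+\e_y$ is a null vector of $A(G)$. Substituting it for $\e_u$ in the standard basis shows that $A(G)$ is congruent to $A(G-u)\oplus(0)$. Now apply Sylvester's law of inertia.
\end{proof}

The second is a form of the well-known equality case of interlacing (cf.~\cite{Hae}).

\begin{lem}\label{lem:null}
Let $p(G)=2$, and let $H$ be an induced subgraph with $\lambda_3(H)\ge0$. Then $A(G)$ has a non-zero null vector supported on $V(H)$. Its restriction to $V(H)$ is a null vector of $A(H)$.
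\end{lem}
\begin{proof}
Put $A=A(G)$. The first three eigenvectors of $H$, extended by zeros, span a $3$-dimensional space on which $\x^\intercal A\x\ge0$. Some $\x\ne\mathbf0$ in this space is orthogonal to the first two eigenvectors of $G$, and so is a combination of eigenvectors with non-positive eigenvalues. Then $\x^\intercal A\x\ge0$ forces $A\x=\mathbf0$.
\end{proof}

We now turn to words. Let $|w|$ be the length of $w$, and let $\bar w$ be $w$ with the letters $a,b$ interchanged. A \emph{braid move} replaces three consecutive letters $aba$ by $bab$, or conversely. We write $w\approx w'$ if $w$ and $w'$ are linked by braid moves, and call a word \emph{rigid} if no move applies to it.

Every word $w$ has a rigid \emph{residue} $\res(w)$, defined letter by letter. The empty word is its own residue. If $\res(w)=u$ and $x$ is a letter, then
\begin{equation}\label{eq:res}
\res(wx)=\begin{cases}ux&\text{if $ux$ is rigid},\\ \bar v&\text{if } ux=v\,x\bar xx .\end{cases}
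\end{equation}
Since $x\cdot\bar xx\bar x=x\bar xx\cdot\bar x$, we have $v\,aba\approx aba\,\bar v$ for every word $v$. Hence, by induction,
\begin{equation}\label{eq:nf}
w\approx(aba)^m\res(w),\qquad\text{where } 3m=|w|-|\res(w)| .
\end{equation}
This is Garside's normal form~\cite{Gar} for braids on three strands; we shall not need its uniqueness.

Finally, put $M(w)=M(w_1)\cdots M(w_n)$, where
\[
M(a)=\mat10{-1}1,\qquad M(b)=\mat1101 .
\]
This is the classical map from such braids to $\mathrm{SL}_2(\mathbb Z)$. We have
\[
M(ab)=\mat11{-1}0,\qquad M(aba)=M(bab)=S:=\mat01{-1}0,\qquad S^2=-I .
\]
In particular, braid moves preserve $M(w)$.

\section{Characterization of graphs $\Gamma(w)$ with nullity at least two}\label{sec:words}

We first compute the nullity of $\Gamma(w)$, using $M(a)$ and $M(b)$ as transfer matrices.

\begin{lem}\label{lem:transfer}
We have $\eta(\Gamma(w))=2-\operatorname{rank}\bigl(M(w)-M(ab)\bigr)$. Thus $\eta(\Gamma(w))\le2$, with equality if and only if $M(w)=M(ab)$.
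\end{lem}
\begin{proof}
Put $A=A(\Gamma(w))$ and $n=|w|$. For $\x\in\mathbb R^n$, let $\alpha_i$ (resp.~$\beta_i$) be the sum of the $x_j$ with $j\le i$ and $w_j=a$ (resp.~$w_j=b$). Set $\alpha=\alpha_n$, $\beta=\beta_n$ and
\[
\z_i=(\alpha+\beta-\alpha_i,\ \alpha+\beta_i),\qquad 0\le i\le n .
\]
The definition of $\Gamma(w)$ gives
\[
\begin{array}{lll}
(A\x)_i=\alpha+\beta_{i-1}-x_i,&\quad \z_i=\z_{i-1}-(x_i,0),&\quad\text{if } w_i=a,\\[2pt]
(A\x)_i=\alpha+\beta-\alpha_{i-1}-x_i,&\quad \z_i=\z_{i-1}+(0,x_i),&\quad\text{if } w_i=b .
\end{array}
\]
In both cases $(A\x)_i=0$ is equivalent to $\z_i=\z_{i-1}M(w_i)$. Moreover, $\z_n=(\beta,\alpha+\beta)=\z_0M(ab)$. Therefore $\x\mapsto\z_0$ is an injective linear map from $\ker A$ to the space of solutions of $\z_0M(w)=\z_0M(ab)$.

Conversely, let $\z_0=(P,Q)$ be a solution. Put $\z_i=\z_{i-1}M(w_i)$, and define $x_i$ by $\z_i-\z_{i-1}=(-x_i,0)$ or $(0,x_i)$, according as $w_i=a$ or $b$. Then $\z_i=\z_0+(-\alpha_i,\beta_i)$, while $\z_n=\z_0M(ab)=(P-Q,P)$. This gives $\z_0=(\alpha+\beta,\alpha)$, so the $\z_i$ are the vectors attached to $\x$ above. Hence $A\x=\mathbf0$, and the map is onto.
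\end{proof}

\begin{lem}\label{lem:braid}
Braid moves preserve the inertia of $\Gamma(w)$.
\end{lem}
\begin{proof}
Let $i,j,k$ be the positions of the displayed letters in $w=u\,aba\,v$. The only non-adjacent pair among them is $i,j$, and $i,k$ have the same neighbours among the other vertices. Let $\langle\cdot,\cdot\rangle$ be the bilinear form with matrix $A(\Gamma(w))$, and put $\mathbf f=\e_j+\e_k-\e_i$. Then
\[
\langle\mathbf f,\mathbf f\rangle=0,\qquad
\langle\mathbf f,\e_i\rangle=\langle\mathbf f,\e_j\rangle=1,\qquad
\langle\mathbf f,\e_h\rangle=\langle\e_j,\e_h\rangle\quad(h\ne i,j,k).
\]
So, after $\e_i,\e_j,\e_k$ are replaced by $\mathbf f,\e_i,\e_j$ in the basis, the matrix of the form is $A(\Gamma(u\,bab\,v))$.
\end{proof}

Next we solve the equation of Lemma~\ref{lem:transfer}. The first paragraph of the proof adapts the usual positivity argument showing that $\mathrm{PSL}_2(\mathbb Z)$ is a free product (cf.~\cite{Alp}).

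\begin{lem}\label{lem:solve}
We have $M(w)=M(ab)$ if and only if $\res(w)=ab$ and $|w|\equiv2\pmod{12}$. In this case $w\approx(ab)^{|w|/2}$.
\end{lem}
\begin{proof}
We claim that $M(v)$ is not a power of $S$ when $v$ is rigid and non-empty. Cut $v$ between every two equal consecutive letters. Each piece is $b$, $ba$, $ab$ or $a$, and
\[
M(b)=R,\quad M(ba)=LS,\quad M(ab)=SL,\quad M(a)=-SRS,
\]
where $R=\left(\begin{smallmatrix}1&1\\0&1\end{smallmatrix}\right)$ and $L=R^\intercal$. A factor $S$ stands on the left (resp.~right) exactly when the piece begins (resp.~ends) with $a$. The factors $S$ at the cuts therefore cancel in pairs, up to sign, and $M(v)=S^iXS^j$ for a non-empty product $X$ of copies of $L$ and $R$. Such a product has at least three non-zero entries, whereas a power of $S$ has two. This proves the claim.

Let $u=\res(w)$, so that $M(w)=S^mM(u)$ by~\eqref{eq:nf}. If $M(w)=M(ab)$, then $M(ua)=S^{1-m}$, and so $ua$ is not rigid. Thus $ua=v\,aba$ with $v$ rigid and $M(v)=S^{-m}$. By the claim $v$ is empty, that is, $u=ab$.

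When $u=ab$, the equality $M(w)=M(ab)$ means that $4$ divides $m$, or equivalently that $|w|=3m+2\equiv2\pmod{12}$. Then $w\approx(aba\,bab)^{m/2}ab=(ab)^{|w|/2}$.
\end{proof}

\begin{lem}\label{lem:14}
Let $M(w)=M(ab)$. Then $p(\Gamma(w))=2$ if and only if $|w|=14$.
\end{lem}
\begin{proof}
Put $H_r=\Gamma((ab)^r)$, and note that $H_r$ is an induced subgraph of $H_{r+1}$. By Lemmas~\ref{lem:braid} and~\ref{lem:solve}, $\Gamma(w)$ has the inertia of $H_r$, where $r=|w|/2\equiv1\pmod6$. Since $H_1=2K_1$, it suffices to prove that $p(H_7)=2$ and $p(H_8)\ge3$.

We have $p(H_7)\ge2$ because $H_2\cong P_4$. For the upper bound, consider
\[
w_0=a(a^3b)^3b=a^4b\,a^3b\,a^3b^2 .
\]
The matrix $M(a^3b)$ has trace $-1$ and determinant $1$, so its cube is $I$. Hence $M(w_0)=M(ab)$, and $\Gamma(w_0)$ has nullity $2$ and the inertia of $H_7$. Suppose that $\x\in\mathbb R^{14}$ sums to zero on each of the three runs of $a$'s and on the set of all $b$'s. The non-neighbours of each $b$ form a union of runs of $a$'s, so the sum of $x_ix_j$ over all non-edges vanishes. Consequently,
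\[
\x^\intercal A(\Gamma(w_0))\,\x=\Bigl(\sum_i x_i\Bigr)^2-\sum_i x_i^2=-\sum_i x_i^2 .
\]
These vectors form a space of dimension $10$, so there are at least $10$ negative eigenvalues. Thus $p(H_7)\le14-10-2=2$.

Now $\lambda_3(H_8)\ge\lambda_3(H_7)=0$. Since $M(ab)^6=I$, we have $M((ab)^8)-M(ab)=M(ab)^2-M(ab)=-I$. By Lemma~\ref{lem:transfer}, $H_8$ has no zero eigenvalue, and so $\lambda_3(H_8)>0$.
\end{proof}

\section{Characterization of graphs of $\T_n^s$, for $s\ge2$}\label{sec:proof}

We begin with disconnected graphs, for which the argument is that of~\cite{Main}.

\begin{proof}[Proof of Theorem~\ref{thm:main}(a)]
Both $p$ and $\eta$ are additive over components, and a component with an edge has a positive eigenvalue. By Theorem~\ref{thm:smith}, $p(G)=2$ thus holds if and only if, apart from isolated vertices, $G$ consists of one component $H$ with $p(H)=2$ or of two complete multipartite components. An isolated vertex has nullity $1$. The graph $K_{t_1,\ldots,t_h}$ arises from the non-singular graph $K_h$ by adding vertices of type I, so its nullity is $\sum_i(t_i-1)$ by Lemma~\ref{lem:cong}. Adding up the nullities gives the stated conditions.
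\end{proof}

The next lemma leads from connected graphs to words. In different notation, its conclusion was reached by case analysis in~\cite{DHH,Main,Obo}. The last step of our proof is the standard description of chain graphs (see~\cite{HPS}).

\begin{lem}\label{lem:structure}
Let $G$ be a connected graph with $p(G)=2$ and no congruent vertex. Then $G\cong\Gamma(w)$ for a word $w$ ending in $b$.
\end{lem}
\begin{proof}
The rows $A_v$ of $A=A(G)$ are distinct non-zero $(0,1)$-vectors, so any two of them are linearly independent. Each of $3K_1$, $C_4$ and $C_5$ has $\lambda_3\ge0$, and we use Lemma~\ref{lem:null} to show that none is an induced subgraph of $G$.

The rows of three pairwise non-adjacent vertices would be linearly dependent, with coefficients that are non-zero and not all of one sign. Say $A_u=\mu A_v+\nu A_{v'}$ with $\mu,\nu>0$. Then $N(u)=N(v)\cup N(v')$. As $N(u)\ne N(v')$, some vertex lies in $N(v)\setminus N(v')$, and its coordinate gives $\mu=1$. Likewise $\nu=1$, so $u$ is congruent of type II. This excludes $3K_1$.

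Let $uvxy$ be an induced quadrangle. Its null space is spanned by $\e_u-\e_x$ and $\e_v-\e_y$, so $A_u-A_x$ and $A_v-A_y$ are linearly dependent. Being non-zero $(0,\pm1)$-vectors, they agree up to sign, and after interchanging $v,y$ if necessary they are equal. For a vertex $z$ outside the quadrangle, neither $(A_{uz},A_{xz})$ nor $(A_{vz},A_{yz})$ is $(0,0)$, since $3K_1$ is excluded. The other three $(0,1)$-pairs are distinguished by the difference of their entries, so $(A_{uz},A_{xz})=(A_{vz},A_{yz})$. Thus $u$ is congruent of type III, which excludes $C_4$. Finally, $C_5$ is excluded because $A(C_5)$ is non-singular.

The complement $\overline G$ therefore has no induced $K_3$, $2K_2$ or $C_5$. A shortest odd cycle is induced, and one of length at least $7$ contains an induced $2K_2$. So $\overline G$ is bipartite, say with sides $X,Y$, where we put its isolated vertices in $Y$. As there is no induced $2K_2$, the $\overline G$-neighbourhoods of the vertices of $Y$ are nested. List $X$ so that they become initial segments, and insert each vertex of $Y$ immediately after its segment. Writing $a$ for the vertices of $X$ and $b$ for those of $Y$ gives the required word.
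\end{proof}

The words of length $14$ ending in $b$ correspond bijectively, through $c\mapsto w_c$, to the sequences $c=(c_0,\ldots,c_{2r})$ of positive integers with sum $15$. Call such a sequence \emph{admissible} if $M(w_c)=M(ab)$. It remains to list the admissible sequences. We first count them, and then exhibit that many.

\begin{lem}\label{lem:count}
There are exactly $337$ admissible sequences.
\end{lem}
\begin{proof}
Let $u$ be a rigid word and $x$ a letter. The word $\bar ux\bar x$ is rigid exactly when $u$ does not end in $x$. Hence, by~\eqref{eq:res}, $\res(wx)=u$ holds if and only if
\[
\res(w)=\begin{cases}u\text{ without its last letter}&\text{if $u$ ends in $x$},\\ \bar ux\bar x&\text{otherwise}.\end{cases}
\]
By induction on $3m+\ell$, the number $f(m,\ell)$ of words of length $3m+\ell$ with a prescribed rigid residue of length $\ell$ depends only on $m$ and $\ell$. It satisfies $f(0,\ell)=1$ and
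\[
f(m,0)=2f(m-1,2),\qquad f(m,\ell)=f(m,\ell-1)+f(m-1,\ell+2)\qquad(m,\ell\ge1),
\]
which gives the following values.
\[
\begin{array}{c|rrrrrrrr}
m\backslash\ell&0&1&2&3&4&5&6&7\\\hline
1&2&3&4&5&6&7&8&9\\
2&8&13&19&26&34&43\\
3&38&64&98&141\\
4&196&337
\end{array}
\]
By Lemma~\ref{lem:solve}, we are counting the words $wb$ with $|w|=13$ and $\res(wb)=ab$, that is, with $\res(w)=a$. Their number is $f(4,1)=337$.
\end{proof}

\begin{table}[t]
\centering\footnotesize
\caption{The admissible sequences up to cyclic shift and reversal, one digit per entry. Each comes from the indicated earlier line by a substitution~\eqref{eq:sub}, whose output is underlined. It accounts for $\sigma$ sequences and $\gamma$ graphs.}\label{tab:seq}
\medskip
\begin{tabular}{rlrrr@{\qquad\quad}rlrrr}
\toprule
no.&sequence&from&$\sigma$&$\gamma$&no.&sequence&from&$\sigma$&$\gamma$\\
\midrule
1&111111111111111&--&1&1&14&212212\ul{212}&5&3&2\\
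2&\ul{212}1111111111&1&13&7&15&312\ul{312}111&8&18&9\\
3&21\ul{1112}1111111&2&13&7&16&3122\ul{212}11&8&18&9\\
4&21\ul{312}111111&2&11&6&17&2\ul{214}12111&9&18&9\\
5&212\ul{212}11111&2&11&6&18&\ul{3}111131\ul{31}&9&9&5\\
6&2121\ul{212}1111&2&11&6&19&2\ul{213}21211&10&18&9\\
7&21211\ul{212}111&2&11&6&20&\ul{312}311112&11&18&9\\
8&\ul{312}21111111&3&22&11&21&2\ul{214}11112&11&18&9\\
9&21111\ul{312}111&3&22&11&22&\ul{412}3131&18&14&7\\
10&211112\ul{212}11&3&22&11&23&3123\ul{213}&20&7&4\\
11&2111131\ul{1112}&9&11&6&24&221\ul{512}2&21&7&4\\
12&2131\ul{312}11&4&9&5&25&2214\ul{213}&21&14&7\\
13&21312\ul{212}1&4&18&9&&total&&337&175\\
\bottomrule
\end{tabular}
\end{table}

\begin{lem}\label{lem:list}
The graphs $\Gamma(w_c)$ with $c$ admissible are precisely the exceptional graphs. There are $175$ of them; they are connected and have no congruent vertex.
\end{lem}
\begin{proof}
The condition $M(w_c)=M(ab)$ is equivalent to $M(bw_c)=S$. Put $T(k)=-R^kS$, where $R=M(b)$. Since $M(a^k)=-SR^kS$, multiplying by $S$ on the right turns the condition into
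\begin{equation}\label{eq:CC}
T(c_0)T(c_1)\cdots T(c_{2r})=(-1)^rI,\qquad T(k)=\mat k{-1}10 .
\end{equation}
This equation is invariant under cyclic shifts of $c$. It is also invariant under reversal, because $T(k)^\intercal=DT(k)D$ for $D=\operatorname{diag}(1,-1)$. Furthermore, the entries of $c$ are the lengths of the runs of $bw_c$, so the substitutions of consecutive entries
\begin{equation}\label{eq:sub}
(i,1,1,1,j)\to(i+1,1,j+1),\qquad(2,1,1,1)\to(1,1,1,2)
\end{equation}
are braid moves on $bw_c$ and preserve admissibility.

Line 1 of Table~\ref{tab:seq} corresponds to $(ab)^7$, and every other line arises from an earlier one by a single substitution (applied cyclically in line 18). So all the lines are admissible. Their cyclic shifts and reversals make up $337$ distinct sequences, and by Lemma~\ref{lem:count} there are no others.

For $r\ge1$, the complement of $\Gamma(w_c)$ consists of $c_0-1$ isolated vertices and one non-trivial component, which is bipartite. The numbers $c_1,\ldots,c_{2r}$ are the sizes of the classes of vertices with equal neighbourhoods in this component, and on each side the classes are ordered by inclusion of neighbourhoods. The only freedom is to interchange the sides. Thus $c$ and $c'$ give isomorphic graphs if and only if
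\begin{equation}\label{eq:iso}
c'=c\qquad\text{or}\qquad c'=(c_0,c_{2r},c_{2r-1},\ldots,c_1).
\end{equation}
So a line of the table yields one graph for each choice of the entry $c_0$, up to the symmetries of the cyclic sequence. These are the numbers $\gamma$, and their sum is $175$.

Finally, $r\ge3$ in every line, so an exceptional graph is covered by two cliques with an edge between them. It is therefore connected and has no induced $3K_1$. This excludes type II, where $u,v,v'$ are pairwise non-adjacent. It also shows that a pair $u,v$ of type I would form a component $K_2$ of the complement, whereas the non-trivial component has at least $6$ vertices. The nested neighbourhoods in the complement exclude induced quadrangles, and hence type III.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}(b) and of the last assertion]
Sufficiency follows from Lemma~\ref{lem:cong} and, for exceptional graphs, from Lemmas~\ref{lem:transfer}, \ref{lem:14} and~\ref{lem:list}.

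Conversely, let $G\in\T_n^s$ be connected, with $s\ge2$. If $G$ has a congruent vertex $u$, then $G-u\in\T_{n-1}^{s-1}$ by Lemma~\ref{lem:cong}. Otherwise, Lemma~\ref{lem:structure} gives $G\cong\Gamma(w)$ with $w$ ending in $b$. Then $s=2$ and $M(w)=M(ab)$ by Lemma~\ref{lem:transfer}, and $|w|=14$ by Lemma~\ref{lem:14}. So $G$ is exceptional by Lemma~\ref{lem:list}.

In view of Lemma~\ref{lem:list}, all that is left is to match our list with the printed one. In the notation of~\cite{Main}, $\Gamma(w_c)$ is
\[
B_{2r+1}(c_1,c_3,\ldots,c_{2r-1};\ c_{2r},c_{2r-2},\ldots,c_2;\ c_0-1),
\]
where for $c_0=1$ the last parameter is dropped and the index is $2r$. Table~\ref{tab:match} records the line of Table~\ref{tab:seq} to which each entry of \cite[Table~3]{Main} belongs. These $175$ entries are distinct, and in each the first block of parameters is lexicographically at least the second. By~\eqref{eq:iso} they are pairwise non-isomorphic, so they are all the exceptional graphs.
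\end{proof}

\begin{table}[t]
\centering\footnotesize
\caption{The lines of Table~\ref{tab:seq} that give the graphs $B_k$ of \cite[Table~3]{Main}, in the order of the arXiv version. This table serves only to compare the two lists.}\label{tab:match}
\medskip
\begin{tabular}{rp{0.85\textwidth}}
\toprule
$k$&lines\\
\midrule
6&22, 25, 24, 23, 25, 22, 22\\
7&22, 22, 24, 22, 22, 25, 25, 24, 25, 23, 23, 25, 24, 23, 25\\
8&18, 12, 18, 17, 21, 21, 16, 16, 21, 15, 20, 19, 20, 21, 17, 20, 19, 15, 17, 20, 15, 13, 15, 13, 12, 17, 16, 20, 19, 17, 14, 19, 15, 13, 21, 16, 13, 18, 12\\
9&12, 17, 13, 13, 17, 15, 18, 15, 13, 21, 12, 13, 15, 17, 15, 18, 17, 19, 20, 13, 16, 21, 20, 16, 21, 16, 20, 16, 19, 19, 19, 14, 19, 20, 21, 16\\
10&4, 9, 6, 4, 9, 9, 7, 6, 4, 9, 9, 8, 11, 8, 11, 10, 8, 7, 5, 10, 8, 8, 8, 10, 11, 10, 10, 5, 8, 11, 9, 10, 5, 7, 9, 5, 7, 6, 8, 4, 10, 9, 6\\
11&4, 6, 9, 7, 8, 5, 8, 9, 6, 7, 5, 4, 8, 9, 10, 10, 10, 11, 11, 10\\
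12&2, 2, 2, 3, 2, 3, 2, 3, 3, 3, 3, 2\\
13&2, 3\\
14&1\\
\bottomrule
\end{tabular}
\end{table}

\begin{remark}
Equation~\eqref{eq:CC} is the frieze equation of Conway and Coxeter~\cite{CC}. Its positive solutions were described by Ovsienko~\cite{Ovs} through dissections of polygons and local substitutions akin to~\eqref{eq:sub}, and they were counted by Conley and Ovsienko~\cite{CO}. For sum $15$ and lengths $7,9,11,13,15$, the tables of~\cite{CO} give $42,147,121,26,1$ solutions. These numbers agree with Table~\ref{tab:seq} and confirm Lemma~\ref{lem:count} independently. The modulus $12$ of Lemma~\ref{lem:solve} is the one familiar from lattice polygons~\cite{PRV}.
\end{remark}

\section{Conclusion}\label{sec:con}

A connected graph with two positive eigenvalues either has a congruent vertex or is of the form $\Gamma(w)$. In the second case its null space embeds in $\mathbb R^2$, which is why there are no exceptional graphs of nullity greater than $2$. Nullity $2$ means that $w\approx(ab)^{6j+1}$ for some $j\ge0$, and $p=2$ selects $j=1$. The exceptional graphs are therefore exactly the graphs $\Gamma(w)$ with $w\approx(ab)^7$. We close by showing how they are read off from Table~\ref{tab:seq}.

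\begin{exa}
Line 24 is symmetric, so there are four essentially different choices of $c_0$:
\[
\begin{array}{lll}
c=(5,1,2,2,2,2,1),&\quad w_c=b^4ab^2a^2b^2a^2b,&\quad B_7(1,2,2;1,2,2;4),\\
c=(1,5,1,2,2,2,2),&\quad w_c=a^5ba^2b^2a^2b^2,&\quad B_6(5,2,2;2,2,1),\\
c=(2,2,2,2,1,5,1),&\quad w_c=ba^2b^2a^2ba^5b,&\quad B_7(2,2,5;1,1,2;1),\\
c=(2,2,1,5,1,2,2),&\quad w_c=ba^2ba^5ba^2b^2,&\quad B_7(2,5,2;2,1,1;1).
\end{array}
\]
Each of these graphs has two positive, two zero and ten negative eigenvalues.
\end{exa}

\begin{thebibliography}{99}\small

\bibitem{Alp} R.C. Alperin, $\mathrm{PSL}_2(\mathbb Z)=\mathbb Z_2*\mathbb Z_3$, Amer. Math. Monthly 100 (1993) 385--386.

\bibitem{CO} C.H. Conley, V. Ovsienko, Quiddities of polygon dissections and the Conway--Coxeter frieze equation, arXiv:2107.01234.

\bibitem{CC} J.H. Conway, H.S.M. Coxeter, Triangulated polygons and frieze patterns, Math. Gaz. 57 (1973) 87--94, 175--183.

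\bibitem{DHH} F. Duan, Q. Huang, X. Huang, On graphs with exactly two positive eigenvalues, Ars Math. Contemp. 17 (2019) 319--347; arXiv:1805.08031.

\bibitem{Main} F. Duan, Q. Huang, X. Huang, Z. Stani\'c, J. Wang, A complete characterization of graphs with exactly two positive eigenvalues, Adv. in Appl. Math. 144 (2023) 102457; arXiv:1805.09151.

\bibitem{Gar} F.A. Garside, The braid group and other groups, Quart. J. Math. Oxford 20 (1969) 235--254.

\bibitem{Hae} W.H. Haemers, Interlacing eigenvalues and graphs, Linear Algebra Appl. 226--228 (1995) 593--616.

\bibitem{HPS} P.L. Hammer, U.N. Peled, X. Sun, Difference graphs, Discrete Appl. Math. 28 (1990) 35--44.

\bibitem{Obo} M.R. Oboudi, Characterization of graphs with exactly two non-negative eigenvalues, Ars Math. Contemp. 12 (2017) 271--286.

\bibitem{Ovs} V. Ovsienko, Partitions of unity in $\mathrm{SL}(2,\mathbb Z)$, negative continued fractions, and dissections of polygons, arXiv:1710.02996.

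\bibitem{Pet} M. Petrovi\'c, Graphs with a small number of nonnegative eigenvalues, Graphs Combin. 15 (1999) 221--232.

\bibitem{PRV} B. Poonen, F. Rodriguez-Villegas, Lattice polygons and the number 12, Amer. Math. Monthly 107 (2000) 238--250.

\bibitem{Smith} J.H. Smith, Some properties of the spectrum of a graph, in: Combinatorial Structures and their Applications, Gordon and Breach, New York, 1970, pp. 403--406.

\end{thebibliography}
\end{document}
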